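\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\fC}{\mathfrak C}
\newcommand{\CC}{\mathcal C}
\newcommand{\CG}{\mathcal G}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CT}{\mathcal T}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CE}{\mathcal E}
\newcommand{\CD}{\mathcal D}
\newcommand{\CL}{\mathcal L}
\newcommand{\CB}{\mathcal B}
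\newcommand{\CS}{\mathcal S}

\begin{document}
\title{Optimal moment conditions in the Wong--Zakai theorem\\ for SPDEs with non-Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chandra and Shen proved a Wong--Zakai theorem for the one-dimensional nonlinear heat equation driven by a non-Gaussian field with cumulants of all orders. We determine how many moments such a theorem needs. For rapidly mixing fields, convergence in the parabolic H\"older space of exponent $\alpha\in[0,\frac12)$ holds with more than $6/(1-2\alpha)$ moments. For fields generated by independent sources we reach this threshold, and for Poisson shot noise we obtain a necessary and sufficient condition. For general mixing fields the statement at the threshold is false. When the coefficients are bounded, the thresholds for convergence in $L^2$ drop to the four moments used to define the counterterms. The proof rests on martingale estimates. It needs fewer derivatives of the coefficients than the earlier one, and no reflection symmetry.
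\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\xi$ be space-time white noise on $\R_+\times S^1$, where $S^1=\R/\mathbb Z$, and consider the It\^o equation
\begin{equation}\label{e:SPDE}
\partial_t u=\dx^2u+H(u)+G(u)\xi,\qquad u(0,\cdot)=u_0\in\CC(S^1).
\end{equation}
The Wong--Zakai problem is to recover $u$ from equations in which $\xi$ is replaced by a continuous field
\[
\zeta_\eps(t,x)=\eps^{-3/2}\zeta^{(\eps)}(\eps^{-2}t,\eps^{-1}x),
\]
where $\zeta^{(\eps)}$ is a spatially periodic version of a stationary field $\zeta$ on $\R^2$. As for ordinary differential equations \cite{WZ}, this requires correction terms. Hairer and Pardoux \cite{HP} found them for mollified white noise and asked what happens for general mixing fields. Chandra and Shen \cite{CS} showed that one should then solve
\begin{equation}\label{e:approx}
\partial_tu_\eps=\dx^2u_\eps+H(u_\eps)-\eps^{-1}\Psi_2(u_\eps)-\eps^{-1/2}\Psi_3(u_\eps)-\Psi_4(u_\eps)+G(u_\eps)\zeta_\eps,
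\end{equation}
with $u_\eps(0,\cdot)=u_0$ and
\begin{gather*}
\Psi_2=C^{(1)}G'G,\qquad \Psi_3=C^{(2)}(G')^2G+\tfrac12C^{(3)}G''G^2,\\
\Psi_4=\tfrac16c^{(1)}G'''G^3+c^{(2)}(G')^3G+\big(\tfrac12c^{(3)}+c^{(4)}\big)G''G'G^2 .
\end{gather*}
The constants are given in \eqref{e:constants}. Up to the two points raised in Remark~\ref{rem:corrections}, their result reads as follows.

\begin{theorem}[Chandra--Shen \cite{CS}]\label{thm:CS}
Let $H\in\CC^2$ and $G\in\CC^5$ have bounded first derivatives. If $\zeta$ has exponentially decaying cumulants of every order, then $u_\eps$ converges in law to the solution of \eqref{e:SPDE} in the parabolic H\"older topology of any exponent $\alpha<\frac12$.
\end{theorem}

Only four cumulants enter \eqref{e:approx}, so it is natural to ask how many moments are needed. There is a simple obstruction. The solution sees about $\eps^{-3}$ values of $\zeta$. If the tail of $\zeta$ has exponent $p$, the largest of them has size $\eps^{-3/p}$ and creates a spike of height $\eps^{1/2-3/p}$ and width $\eps$. This spike is visible in the H\"older norm of exponent $\alpha$ unless $p$ exceeds
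\[
p_\alpha=\frac6{1-2\alpha}.
\]
We show that this is the correct threshold.

Write $z=(t,x)$ and $|z|=\max(|t|,|x|)$, and let $B(z,r)$ be the corresponding balls. Fields on the cylinder $\mathbb M_\eps=\R\times(\R/\eps^{-1}\mathbb Z)$ are identified with periodic fields on $\R^2$. For a field $\phi$ put $\phi^*=\sup_{|z|\le1}|\phi(z)|$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\|X\|_{p,\infty}=\sup_\lambda\lambda\Prob(|X|>\lambda)^{1/p}$.

\begin{assumption}\label{ass:noise}
The fields $\zeta$ on $\R^2$ and $\zeta^{(\eps)}$ on $\mathbb M_\eps$ are stationary, centered and continuous. The covariance $R(z)=\E\zeta(0)\zeta(z)$ has integral one. The following hold with constants independent of small $\eps$.
\begin{enumerate}
\item There is a coupling with $\|\zeta^{(\eps)}(z)-\zeta(z)\|_2\le C\eps^{3/2}$ for $|z|\le\eps^{-1/2}$.
\item There are $\sigma$-algebras $\CG(B)$, increasing in $B\subset\mathbb M_\eps$, and an exponent $N_0$ such that for every $N$,
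\[
|\Prob(E\cap E')-\Prob(E)\Prob(E')|\le C_ND^{N_0}d^{-N}\qquad(E\in\CG(B),\ E'\in\CG(B')),
\]
whenever $B,B'$ are at distance at least $d\ge1$ and $B\cup B'$ has diameter at most $D$.
\item There are continuous fields $\zeta^{(\eps)}_r$, $r=1,2,\dots$, jointly stationary with $\zeta^{(\eps)}$, such that $\zeta_r^{(\eps)}(z)$ is $\CG(B(z,r))$-measurable.
\end{enumerate}
The noise has \emph{order $p$} if, uniformly in $\eps$ and for every $N$,
\begin{equation}\label{e:order}
\|(\zeta^{(\eps)})^*\|_p\le C,\qquad \|(\zeta^{(\eps)}-\zeta^{(\eps)}_r)^*\|_p\le C_Nr^{-N}.
\end{equation}
It has \emph{weak order $p$} if \eqref{e:order} holds with $\|\cdot\|_{p,\infty}$ and $\sup_\eps\lambda^p\Prob((\zeta^{(\eps)})^*>\lambda)\to0$ as $\lambda\to\infty$. It has \emph{independent sources} if $\CG(B)$ and $\CG(B')$ are independent whenever $B,B'$ are at distance at least one.
\end{assumption}

For a strongly mixing field one takes $\zeta^{(\eps)}_r=\zeta^{(\eps)}$, and \eqref{e:order} is just a moment bound.

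Let $P$ be the heat kernel, extended by zero for $t\le0$, and write $Pu_0$ for the solution of the heat equation started from $u_0$. Put
\[
b=\int_{\R^2}xP(z)R(z)\,dz,\qquad \Phi(u)=\int_0^uG'(w)^2\,dw .
\]
In general the limit of $u_\eps$ is the It\^o solution of
\begin{equation}\label{e:limit}
\partial_tu=\dx^2u-b\,\dx\Phi(u)+H(u)+G(u)\xi,\qquad u(0,\cdot)=u_0 .
\end{equation}
This is \eqref{e:SPDE} when $R$ is even in $x$. For Lipschitz $G$, $H$ and $\Phi$, equation \eqref{e:limit} has a unique global continuous solution; see \cite{Walsh,Gyongy}. Solutions are always understood in the mild sense, and $\CC^{0,0}$ denotes the continuous functions.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:noise} hold and let $T>0$. Let $H$ be Lipschitz, and let $G\in\CC^3$ have $G'$ bounded and $G'''$ locally Lipschitz. Let $u_\eps$ and $u$ solve \eqref{e:approx} and \eqref{e:limit}.
\begin{enumerate}
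\item[(a)] Let $\alpha\in[0,\frac12)$. Suppose that the noise has some order larger than $p_\alpha$, or that it has independent sources and weak order $p_\alpha$. If $\alpha>0$, suppose also that $\|(\zeta^{(\eps)}-\zeta_r^{(\eps)})^*\|_2\le Ce^{-cr}$ for some $c>0$. Then $u_\eps$ exists on $[0,T]$ with probability tending to one, and
\[
u_\eps-Pu_0\to u-Pu_0\quad\text{in law in }\CC^{\alpha/2,\alpha}([0,T]\times S^1).
\]
\item[(b)] Let $H,G,G',G'',G'''$ be bounded and Lipschitz. Suppose that the noise has some order larger than $4$, or that it has independent sources and order $4$ with $((\zeta^{(\eps)})^*)^4$ uniformly integrable. Then $u_\eps\to u$ in law in $L^2([0,T]\times S^1)$.
\end{enumerate}
\end{theorem}

We subtract $Pu_0$ because $u_0$ is only continuous. The regularity required of $G$ and $H$ makes the coefficients of \eqref{e:approx} locally Lipschitz. The moment condition in (b) is the one under which $\Psi_4$ is defined. The next result shows that the conditions in (a) are optimal.

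\begin{theorem}\label{thm:sharp}
Let $G,H$ be as in Theorem~\ref{thm:main}, let $\alpha\in[0,\frac12)$, and suppose that $G(u_0)$ is not identically zero.
\begin{enumerate}
\item[(i)] Let $(z_i)$ be a Poisson process of unit intensity on $\R^2$, with i.i.d.\ marks $a_i$ such that $\E a_1^4<\infty$. Let $\phi\ge0$ be continuous and compactly supported, with $\E a_1^2(\int\phi)^2=1$. Set
\[
\zeta(z)=\sum_ia_i\phi(z-z_i)-\E a_1\int\phi,
\]
and define $\zeta^{(\eps)}$ in the same way on $\mathbb M_\eps$. Then the conclusion of Theorem~\ref{thm:main}(a) holds if and only if
\[
\lim_{\lambda\to\infty}\lambda^{6/(1-2\alpha)}\,\Prob(|a_1|>\lambda)=0 .
\]
\item[(ii)] There is a noise of order $p_\alpha$, with $\zeta^{(\eps)}_r=\zeta^{(\eps)}$ and with mixing coefficients decaying exponentially in $d$, for which that conclusion fails.
\end{enumerate}
\end{theorem}

We turn to the constants. Let $\fC_n$ be the $n$-th joint cumulant of $\zeta$ and abbreviate $[z_1,\dots,z_n]=\fC_{n+1}(0,-z_1,\dots,-z_n)$. Put $Q=PR$, $S=P*R$ and
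\[
\Gamma(y)=\iint\big(P(z)-P(z-y)\big)\big(P(z')-P(z'-y)\big)R(z-z')\,dz\,dz' .
\]
With $d\mu=\prod_iP(z_i)\,dz_i$, the product running over the variables that appear,
\begin{equation}\label{e:constants}
\begin{aligned}
C^{(1)}&=\int Q,\qquad C^{(2)}=\int[z_1,z_1+z_2]\,d\mu,\qquad C^{(3)}=\int[z_1,z_2]\,d\mu,\\
c^{(1)}&=\int[z_1,z_2,z_3]\,d\mu,\qquad c^{(3)}=\int[z_1,z_1+z_2,z_1+z_3]\,d\mu,\\
c^{(2)}&=\int[z_1,z_1+z_2,z_1+z_2+z_3]\,d\mu\\
&\quad+\int\Big\{R(z_1+z_2)S(-z_2)+R(z_2)\big(S(-z_1-z_2)-S(-z_1)\big)\Big\}\,d\mu,\\
c^{(4)}&=\int[z_1,z_2,z_2+z_3]\,d\mu+\int P(y)S(y)S(-y)\,dy-\frac12\int Q\,\Gamma .
\end{aligned}
\end{equation}
These are the integrals represented by diagrams in \cite{CS}. They converge because the cumulants decay rapidly (Lemma~\ref{lem:noise}), $S$ is bounded and decays rapidly as $t\to-\infty$, and $|\Gamma(y)|\lesssim1+|y|$.

\begin{remark}\label{rem:corrections}
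Two details differ from the statement in \cite{CS}. The factor $\frac12$ in $\Psi_3$ is present in the expansion of the nonlinearity there, but not in the displayed equation. The transport term in \eqref{e:limit} does not appear there; it vanishes under the reflection symmetry assumed in \cite{HP}. For linear $G$ it is the shear found in \cite{HS,Parekh}.
\end{remark}

\begin{remark}
Shot noise with an exponentially decaying profile, such as the example in \cite[Remark~1.3]{CS}, has independent sources: let $\CG(B)$ be generated by the Poisson points in $B$, and obtain $\zeta_r^{(\eps)}$ by cutting off the profile. Some such hypothesis must replace the decay of cumulants once these cease to exist. We do not claim that it follows from the decay of cumulants, so Theorem~\ref{thm:main} does not formally contain Theorem~\ref{thm:CS}.
\end{remark}

\subsection{Moment estimates for SPDEs with heavy-tailed fields}

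The proofs in \cite{HP,CS} use regularity structures \cite{Hairer} and rely on high moments of a model. General stochastic estimates have since been obtained under cumulant bounds \cite{CH,Duch}, under spectral gap inequalities \cite{LOTT,HSt}, and for the KPZ equation with Poisson noise \cite{KWX}. These results work with moments of all orders, although it is remarked in \cite{HS} that a large finite number would do. With six moments, the rescaled noise can only be expected to be bounded in $\CC^{-2}$, which is the critical space for \eqref{e:SPDE}.

Probabilistic proofs are known for $G(u)=u$. Gu and Tsai \cite{GT} treat Gaussian noise. Parekh \cite{Parekh} treats bounded environments with finite range of dependence, in a weak topology. The number six comes from directed polymers in an i.i.d.\ lattice environment, where it was conjectured by Alberts, Khanin and Quastel \cite{AKQ} and established by Dey and Zygouras \cite{DZ}. These linear results use the Feynman--Kac formula or a chaos expansion. For nonlinear lattice schemes of It\^o type, which need no renormalization, see \cite{Joseph}.

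We follow the classical approach to ordinary differential equations with mixing coefficients \cite{Khasminskii,PK}: expand around the state at a slightly earlier time, then identify the limit by a martingale problem. Here the expansion has to be taken to fourth order, and the counterterms cancel its mean only up to spatial increments of the solution. The largest such error has size $\eps^{-1}$ times an increment at scale $\eps$. We estimate it twice. Bounded crudely by a gradient, it gives a \emph{linear} Gronwall inequality for the gradient of the smoothed solution. Written as a divergence plus a term quadratic in that gradient, it is then seen to converge. Large values of the noise are handled pathwise at the smallest scales.

Section~\ref{sec:micro} sets up the microscopic equation and its expansion. Section~\ref{sec:bounds} contains two moment bounds for weakly dependent fields. Section~\ref{sec:WZ} applies them to prove Theorems~\ref{thm:main} and~\ref{thm:sharp}. The facts needed about the noise are proved in Appendix~\ref{sec:app}.

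\section{The microscopic equation}\label{sec:micro}

We treat both parts of Theorem~\ref{thm:main} together. In case (a) set $p=p_\alpha$ and $q=4$; in case (b) set $p=4$ and $q=2$. Let
\[
\delta=\eps^{1/2},\qquad A=\delta^{-6/p},\qquad \Lambda=\{z\in\mathbb M_\eps:0\le t\le T\delta^{-4}\}.
\]
Thus $\Lambda$ has volume $T\delta^{-6}$, and $\delta A=\eps^\alpha$ in case (a). We use three intermediate scales,
\[
L=\lceil\delta^{-\kappa'}\rceil,\qquad\tau=L^8,\qquad\ell=\delta^{-\kappa}.
\]
Here $\kappa>0$ is small, depending on the moment hypothesis. The symbol $\tau^C$ stands for a power of $\tau$ with an absolute exponent. Only finitely many of these occur, and $\kappa'$ is chosen so small that each is at most $\ell^{1/4}$.

A quantity is \emph{negligible} if it is $O(\delta^N)$ for every $N$. We write $o_\Prob$ and $O_\Prob$ for orders of magnitude in probability, $\|z\|=|t|^{1/2}+|x|$ for the parabolic distance, and $P_t$ for the heat semigroup. Let $\CF_t=\CG(\{z'\in\mathbb M_\eps:-\delta^{-5}\le t'\le t\})$. Half-spaces $\{t'\le t\}$ are always cut off at time $-\delta^{-5}$ in this way.

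\subsection{Truncated noise and adapted solutions}

Let $\Pi_A$ be the projection of $\R$ onto $[-A,A]$ and put
\[
\eta=\Pi_A\zeta_L^{(\eps)}-\E\,\Pi_A\zeta^{(\eps)}_L(0).
\]
This field is stationary and centered, $|\eta|\le2A$, and $\eta(z)$ is $\CG(B(z,L))$-measurable. Denote its cumulants by $\fC_n^\eta$.

\begin{lemma}\label{lem:noise}
Under the hypotheses of Theorem~\ref{thm:main} the following hold.
\begin{enumerate}
\item $\|\eta^*\|_4\lesssim1$, and $\|\eta^*\|_5\lesssim1$ in case (a).
\item $\sup_\Lambda|\zeta^{(\eps)}|=o_\Prob(A)$, and $\sup_\Lambda|\zeta^{(\eps)}-\eta|\le C\delta^{9/2}$ with probability tending to one.
\item For $n\le4$, $\fC_n^\eta$ and $\fC_n$ decay faster than any power of the diameter of their arguments, uniformly in $\eps$. On $B(0,\delta^{-1})$ we have $|\fC_2^\eta-\fC_2|\lesssim\delta^3$ and $|\fC_3^\eta-\fC_3|\lesssim\delta^{3/2}$. Moreover $\fC_4^\eta\to\fC_4$ pointwise.
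\item There are $\vartheta>0$, independent of $\kappa$ and $\kappa'$, and functions $\omega_\eps(D)\le C_N(1+D)^{-N}$ tending to zero pointwise, such that for every event $E$ with $\Prob(E)\le\delta^{1/5}$,
\[
\E\Big[\one_E\prod_{i=1}^4(1+|\eta(z_i)|)\Big]\lesssim\delta^\vartheta+\omega_\eps\big(\operatorname{diam}(z_1,\dots,z_4)\big).
\]
\item In case (a), $\sup_I\int_I\sup_x|\eta(t,x)|\,dt=o_\Prob(A)$, where $I$ runs over the subintervals of $[0,T\delta^{-4}]$ of length at most $2\ell^2$.
\end{enumerate}
\end{lemma}

In the variables $U(t,x)=u_\eps(\eps^2t,\eps x)$, equation \eqref{e:approx} reads $\partial_tU=\dx^2U+F(U,\zeta^{(\eps)})+\delta^4H(U)$, where
\[
F(U,\eta)=\delta G(U)\eta-\delta^2\Psi_2(U)-\delta^3\Psi_3(U)-\delta^4\Psi_4(U).
\]
Until Section~\ref{sec:proofmain} we assume that $G$ and $H$ satisfy the bounds in part (b), and that they are compactly supported in case (a). We also let $U$ denote instead the solution of
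\begin{equation}\label{e:reduced}
\partial_tU=\dx^2U+f,\qquad f=F(U,\eta)+\delta^4H(U)+\rho,\qquad U(0,x)=u_0(\eps x).
\end{equation}
Here $\rho$ is any measurable field such that $|\rho|\le\delta^5$ and $\rho(t,x)$ is $\CF_{t+L}$-measurable. Then $U_t=U(t,\cdot)$ is $\CF_{t+L}$-measurable and $\|f(z)\|_q\lesssim\delta$. In case (a), $U$ is uniformly bounded on $\Lambda$ by the maximum principle.

\begin{proposition}\label{prop:reduced}
The conclusions of Theorem~\ref{thm:main} hold for $u_\eps(t,x)=U(\eps^{-2}t,\eps^{-1}x)$, where $U$ solves \eqref{e:reduced}.
\end{proposition}

\subsection{Local expansion of the nonlinearity}

Fix $t\ge2\tau$ and put $s=t-\tau$. For $z'=(t',x')$ with $s\le t'\le t$, define
\[
v(z')=(P_{t'-s}U_s)(x'),\qquad K\phi(z')=\int_{t''>s,\ |x'-x''|\le\tau}P(z'-z'')\phi(z'')\,dz'' .
\]
Then $U=v+Kf$ up to a uniformly negligible error. With all coefficient functions evaluated at $v$, define $W_n=Kf_n$ and
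\begin{align*}
f_1&=G\eta,\qquad f_2=G'W_1\eta-\Psi_2,\qquad f_3=\big(G'W_2+\tfrac12G''W_1^2\big)\eta-\Psi_2'W_1-\Psi_3,\\
f_4&=\big(G'W_3+G''W_1W_2+\tfrac16G'''W_1^3\big)\eta-\Psi_2'W_2-\tfrac12\Psi_2''W_1^2-\Psi_3'W_1-\Psi_4 .
\end{align*}
The errors are controlled by
\[
\CT_1=1+|\eta|,\qquad\CT_{n+1}=\CT_1\Sigma_n,\qquad\Sigma_n=\sum_{k\ge1}\ \sum_{\substack{n_1+\dots+n_k=n\\ n_i\ge1}}\ \prod_{i=1}^k(1+K\CT_{n_i}).
\]

\begin{lemma}\label{lem:taylor}
We have $|f_n|\lesssim\CT_n$ for $n\le4$, and $|F(U,\eta)-\sum_{j<n}\delta^jf_j|\lesssim\delta^n\CT_n$ for $n\le5$.
\end{lemma}

\begin{proof}
The sequence $\Sigma_n$ is increasing, so the first bound follows from the definitions. The second is clear for $n=1$. Suppose that it holds up to some $n\le4$. Then
\begin{equation}\label{e:Urem}
\Big|U-v-\sum_{j<i}\delta^jW_j\Big|\lesssim\delta^i(1+K\CT_i)\qquad(i\le n).
\end{equation}
Let $i\le n$, and let $\psi$ have $i-1$ bounded derivatives, the last one Lipschitz. Taylor's formula gives $\psi(U)=\sum_{k<i}\psi^{(k)}(v)(U-v)^k/k!+O(|U-v|^i)$. In $(U-v)^k$, expand the factors one at a time by \eqref{e:Urem}, stopping when the total order reaches $i$. This shows that $\psi(U)$ differs from its formal expansion up to order $\delta^{i-1}$ by $O(\delta^i\Sigma_i)$. Apply this to $G$ with $i=n$, and to $\Psi_j$ with $i=n+1-j$ for $j\le n$. The terms $\delta^j\Psi_j$ with $j>n$ are $O(\delta^{n+1})$. This gives the bound for $n+1$.
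\end{proof}

When $v$, $f_n$ and $\CT_n$ are regarded as fields on $\Lambda\cap\{t\ge2\tau\}$, they are evaluated at $z=(t,x)$ with $s=t-\tau$. In particular $v(z)=(P_\tau U_{t-\tau})(x)$. Then $\CT_n\lesssim\tau^{n-1}\hat\eta^n$, where
\[
\hat\eta(z)=1+\sup\{|\eta(z')|:t-\tau\le t'\le t,\ |x'-x|\le5\tau\}.
\]

\section{Martingale moment bounds}\label{sec:bounds}

Let $B,B'\subset\{|t|\le\delta^{-5}\}$ be at distance at least $L$. Let $\theta$ be $\CG(B)$-measurable and bounded by a power of $\delta^{-1}$. Then
\begin{equation}\label{e:decouple}
\big\|\E[\theta\,|\,\CG(B')]-\E\theta\big\|_m\ \text{ is negligible for every }m<\infty .
\end{equation}
For $m=1$ the left side is at most $4\|\theta\|_\infty$ times the mixing coefficient \cite[Ch.~1]{Rio}, and the general case follows by interpolation.

We use Burkholder's inequalities \cite{Burkholder}. For martingale differences $d_j$ with respect to a filtration $(\CH_j)$, and $m\ge2$,
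\begin{equation}\label{e:burk}
\Big\|\sum d_j\Big\|_m\asymp\Big\|\sum d_j^2\Big\|_{m/2}^{1/2}\lesssim\Big\|\sum\E[d_j^2\,|\,\CH_{j-1}]\Big\|_{m/2}^{1/2}+\Big(\sum\|d_j\|_m^m\Big)^{1/m}.
\end{equation}
The second inequality holds for every adapted sequence, as one sees by inserting independent random signs. In this section $k$ is a deterministic function on $\Lambda\cap\{t\ge2\tau\}$.

\subsection{The leading term}

For the leading term it matters that no power of $L$ multiplies $\|k\|_{L^2}$.

\begin{lemma}\label{lem:leading}
Let $|a|\le1$, with $a(z)$ measurable with respect to $\CF_{t-\tau+L}$. Then for $m\ge2$,
\[
\Big\|\int ka\eta\Big\|_m\lesssim\|k\|_{L^2}+\one_{m>2}\,L^2\|k\|_{L^m}\|\eta(0)\|_m .
\]
\end{lemma}

\begin{proof}
Tile $\mathbb M_\eps$ by rectangles with sides between $4L$ and $8L$. Use four colors so that rectangles of the same color are at distance at least $4L$. List those of one color as $B_1,B_2,\dots$, row by row in increasing time. Let $t_j$ be the initial time of $B_j$ and let $B_j^+$ be its $L$-neighborhood. Put
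\[
Z_j=\int_{B_j}ka\eta,\qquad\CH_{j-1}=\CG\Big(\{t\le t_j-2L\}\cup\bigcup_{i<j}B_i^+\Big).
\]
Then $Z_j$ is $\CH_j$-measurable and $a|_{B_j}$ is $\CH_{j-1}$-measurable. The set $B_j^+$ is at distance at least $L$ from the set defining $\CH_{j-1}$. By \eqref{e:decouple}, up to negligible multiples of $\|k\|_{L^2}$ and $\|k\|_{L^2}^2$ respectively, $\E[Z_j|\CH_{j-1}]$ vanishes and
\[
\E[Z_j^2|\CH_{j-1}]\le\iint_{B_j^2}|k(z)k(z')\fC_2^\eta(z,z')|\,dz\,dz'\lesssim\|k\|_{L^2(B_j)}^2 .
\]
Also $\|Z_j\|_m\lesssim L^2\|k\|_{L^m(B_j)}\|\eta(0)\|_m$. Apply \eqref{e:burk} to $Z_j-\E[Z_j|\CH_{j-1}]$ if $m>2$, and orthogonality if $m=2$.
\end{proof}

\subsection{Centered fields}

Set $\CY=\delta^2\hat\eta^2+\delta^3\hat\eta^3$. Since $\hat\eta\lesssim A$, Lemma~\ref{lem:noise}(1) gives
\begin{equation}\label{e:Y}
\|\CY(z)\|_q\lesssim\tau^C\delta^{5/4},\qquad\text{and}\qquad\CY\lesssim\delta A\ \text{ in case (a)}.
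\end{equation}
Indeed, in case (b) we have $\E\hat\eta^4\lesssim\tau^2$ and $\E\hat\eta^6\lesssim\tau^2A^2=\tau^2\delta^{-3}$. In case (a) we have $\delta\hat\eta\lesssim\delta A\le1$, so $\E\CY^4\lesssim\delta^5\E\hat\eta^5$.

\begin{definition}
A field $Z$ is \emph{elementary} if $|Z|\le\CY$ and $Z(z)=a(z)(\theta(z)-\E\theta(z))$, where $|a|,|\theta|\le\delta^{-10}$ and, for some $\sigma\in[-3\tau,0]$ independent of $z$,
\begin{itemize}
\item $a(z)$ is $\CF_{t+\sigma}$-measurable;
\item $\theta(z)$ is $\CG(B(z,6\tau)\cap\{t'\ge t+\sigma+L\})$-measurable.
\end{itemize}
A field is \emph{centered} if it is an integral of elementary fields against a deterministic signed measure of total variation $O(\tau^C)$.
\end{definition}

\begin{lemma}\label{lem:centered}
If $Z$ is centered and $m\ge2$, then
\[
\Big\|\int kZ\Big\|_m\lesssim\tau^C\big(\|k\|_{L^2}\|\CY(0)\|_2+\|k\|_{L^m}\|\CY(0)\|_m\big).
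\]
\end{lemma}

\begin{proof}
We may assume that $Z$ is elementary. Take a rectangular lattice in $\mathbb M_\eps$ with spacings between $20\tau$ and $40\tau$. Then $\int kZ$ is the integral, over translates $(z_j)$ of this lattice, of $\sum_jk_jZ(z_j)$, where $k_j=k(z_j)$. Order the points row by row and put
\[
\CH_{j-1}=\CG\Big(\{t\le t_j+\sigma\}\cup\bigcup_{i<j}B(z_i,6\tau)\Big).
\]
Then $Z(z_j)$ is $\CH_j$-measurable and $\E[Z(z_j)|\CH_{j-1}]$ is negligible by \eqref{e:decouple}. The first part of \eqref{e:burk} bounds the $L^m$ norm of the sum by $\|\sum k_j^2\CY(z_j)^2\|_{m/2}^{1/2}$. Now apply the second part to $k_j\CY(z_j)$, with the filtration $\CG(\bigcup_{i\le j}B(z_i,6\tau))$, and use \eqref{e:decouple} again. We obtain the bound
\[
\Big(\sum k_j^2\Big)^{1/2}\|\CY(0)\|_2+\Big(\sum|k_j|^m\Big)^{1/m}\|\CY(0)\|_m .
\]
The negligible errors are absorbed because $\CY\ge\delta^2$. Integrating over the translates and using H\"older's inequality costs a factor $O(\tau^2)$.
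\end{proof}

\section{Application: the Wong--Zakai theorem for heavy-tailed noise}\label{sec:WZ}

\subsection{Renormalization}

Define
\[
\gamma(t)=\sup_x\|\dx P_{\tau/2}U_t(x)\|_q,\qquad\bar\gamma(t)=\gamma(t-\tau)+\gamma(t-2\tau).
\]
For fixed $\eps$ these functions are bounded, because $f$ is.

\begin{proposition}\label{prop:decomp}
On $\Lambda\cap\{t\ge2\tau\}$ we have
\begin{equation}\label{e:decomp}
f=\delta G(v)\eta+Z+e+\CD+\delta^4H(U),
\end{equation}
with the following properties.
\begin{enumerate}
\item The field $Z$ is centered. We have $|e|\le\CE$, where $\CE$ is stationary, $\E\CE=o(\delta^4)$, and $\CE-\E\CE$ is centered.
\item $\|\CD(z)\|_q\lesssim\delta^2\bar\gamma(t)+\delta^3L\tau^{-1/2}$.
\item $\CD=\delta^2\dx(J-b\Phi(v))+g$, where
\[
\|J(z)\|_q\lesssim\bar\gamma(t)+\delta L,\qquad\|g(z)\|_{q/2}\lesssim\delta^2\bar\gamma(t)^2+\delta^3L\bar\gamma(t)+\delta^{9/2}.
\]
In case (a), also $\|J(z)\|_6\lesssim1$.
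\end{enumerate}
\end{proposition}

The proof occupies this subsection. Any term bounded deterministically by $o(\delta^4)$, such as $\rho$, is put into $e$. Let $E_z=\{\hat\eta(z)>\delta^{-1/10}\}$, so that $\Prob(E_z)\lesssim\tau^2\delta^{2/5}=o(\delta^{1/5})$. By Lemma~\ref{lem:taylor},
\[
\Big|F(U,\eta)-\sum_{j\le3}\delta^jf_j-\delta^4f_4\one_{E_z^c}\Big|\lesssim\tau^4\delta^{9/2}+\one_{E_z}\min(\delta^4\CT_4,\delta^3\CT_3).
\]
We let $\CE$ be a constant multiple of the last term plus a deterministic $o(\delta^4)$. Now $\CT_4$ is a finite sum of integrals, against products of heat kernels, of at most four factors $1+|\eta|$. Lemma~\ref{lem:noise}(4) and dominated convergence therefore give
\begin{equation}\label{e:UI}
\E[\one_{E_z}\CT_4(z)]\to0 .
\end{equation}
Hence $\E\CE=o(\delta^4)$. Since $\CE\lesssim\tau^2\CY$, the field $\CE-\E\CE$ is centered, with $a$ constant and $\sigma=-3\tau$. It remains to treat $f_2$, $f_3$ and $f_4$.

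For $y=(y_0,y_1)$ write $\Delta_y\phi=\phi(z-y)-\phi(z)$. Let $\square=(0,\tau/4]\times[-\tau,\tau]$ and $\CL\phi=\int_\square Q(y)\Delta_y\phi\,dy$. Suppose that $\phi$ solves the heat equation for times in $[t-\tau/2,t]$. Writing $\phi(t,\cdot)=P_{y_0}\phi(t-y_0,\cdot)$ gives
\begin{equation}\label{e:incr}
\|\Delta_y\phi\|_q\lesssim\|y\|\sup_{t-\tau/2\le t'\le t,\ x'}\|\dx\phi(z')\|_q\qquad(0\le y_0\le\tau/2).
\end{equation}
For $\phi=v$ the supremum is at most $\gamma(s)$. Taylor's formula and the heat equation also give
\[
\Delta_y\phi=-\dx\Big[y_1\phi(z)-\int_0^{y_1}(y_1-w)\dx\phi(t,x-w)\,dw+\int_0^{y_0}\dx\phi(t-w,x-y_1)\,dw\Big].
\]
Integrating against $Q$, we obtain
\begin{equation}\label{e:div}
\CL\phi=-\dx\big(b_\tau\phi+\CB\dx\phi\big).
\end{equation}
Here $b_\tau-b$ is negligible, and $\CB$ is convolution with a measure of uniformly bounded total variation supported on times in $[0,\tau/4]$.

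The function $v$ is $\CF_{s+L}$-measurable, so it is correlated with the noise just after time $s$. Call a point $z'$ \emph{low} if $s<t'\le s+3L$. A product of values of $\eta$ at points that are not low, minus its mean and multiplied by a bounded function of $v$, has the measurability required of an elementary field, with $\sigma=-\tau+L$.

\subsubsection{The term of order two}

The random part of $f_2$ is an integral of products $\eta(z)\eta(z_1)$. If $z_1$ is not low, subtract the mean. If $z_1$ is low, put $\eta(z_1)$ into the coefficient $a$ and take $\theta=\eta(z)$. By Lemma~\ref{lem:noise}(3), $\delta^2f_2$ is a centered field plus $O(\tau^C\delta^5)$ plus $\delta^2\bar f_2$, where
\[
\bar f_2=G'(v)\int_\square Q(y)\Delta_yG(v)\,dy .
\]
By \eqref{e:incr}, $\|\bar f_2\|_q\lesssim\gamma(s)$ and $\|\bar f_2-G'(v)^2\CL v\|_{q/2}\lesssim\gamma(s)^2$. By \eqref{e:div},
\[
G'(v)^2\CL v=-b_\tau\dx\Phi(v)-\dx\big(G'(v)^2\CB\dx v\big)+2G'G''(v)\,\dx v\,\CB\dx v .
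\]
We put $\delta^2\bar f_2$ into $\CD$ and $-G'(v)^2\CB\dx v$ into $J$. All the claimed bounds hold for these contributions. For the bound in $L^6$ in case (a), note that $U$, and hence $\dx v$ at the relevant times, is bounded.

\subsubsection{The term of order three}

Written out,
\begin{align*}
f_3={}&G'(v)\eta\,K\big(G'(v)\eta K(G(v)\eta)\big)+\tfrac12G''(v)\eta\,\big(K(G(v)\eta)\big)^2\\
&-G'(v)\eta\,K\Psi_2(v)-\Psi_2'(v)K(G(v)\eta)-\Psi_3(v).
\end{align*}
After multiplication by $\delta^3$, the third term is centered. So is the fourth, apart from the contribution of low points. Up to a negligible error, that contribution is $-\Psi_2'(v)h$, where
\[
h(z')=\int_s^{s+3L}P_{t'-t''}\big(G(v)\eta\big)(t'',\cdot)(x')\,dt'' .
\]
For $t'\ge t-\tau/2$ the function $h$ solves the heat equation, and for every $m\ge1$,
\begin{equation}\label{e:h}
\|h(z')\|_m\lesssim L\|\eta(0)\|_m,\qquad\|\dx h(z')\|_m\lesssim L\tau^{-1/2}\|\eta(0)\|_m .
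\end{equation}

The first two terms of $f_3$ are integrals of products $\eta(z)\eta(z_1)\eta(z_2)$, where we label the points so that $t_2\le t_1$. There are three cases.
\begin{itemize}
\item If $z_2$ is not low, take $\theta=\eta(z)\eta(z_1)\eta(z_2)$. This leaves the mean $\fC_3^\eta(z,z_1,z_2)$.
\item If $z_2$ is low and $t_1\ge t-\tau/4$, put $\eta(z_2)$ into $a$ and take $\theta=\eta(z)\eta(z_1)$. This leaves $\fC_2^\eta(z,z_1)\eta(z_2)$.
\item If $z_2$ is low and $t_1<t-\tau/4$, put $\eta(z_1)\eta(z_2)$ into $a$ and take $\theta=\eta(z)$. Nothing is left.
\end{itemize}
In $\delta^3f_3$, replacing $\fC_n^\eta$ by $\fC_n$ costs $O(\tau^C\delta^{9/2})$. Thus $\delta^3f_3$ is a centered field plus $o(\delta^4)$ plus $\delta^3(\bar f_3+\tilde f_3)$, where $\bar f_3$ and $\tilde f_3$ are as follows.

The term $\bar f_3$ consists of the third cumulant terms, restricted to displacements in $\square$, minus the same integrals with $v$ frozen at $v(z)$. Indeed the frozen integrals equal $\Psi_3(v(z))$ up to a negligible error. By \eqref{e:incr} and the decay of $\fC_3$, $\|\bar f_3\|_q\lesssim\gamma(s)$.

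The term $\tilde f_3$ collects the second case and $-\Psi_2'(v)h$. Since $\Psi_2'=C^{(1)}(G''G+(G')^2)$, it is
\[
\tilde f_3=G''(v)h\int_\square Q(y)\Delta_yG(v)\,dy+G'(v)\int_\square Q(y)\Delta_y\big(G'(v)h\big)\,dy=G'(v)^2\CL h+j,
\]
where
\[
|j|\lesssim\int_\square|Q(y)|\big(|h(z)|+|h(z-y)|\big)\min(1,|\Delta_yv|)\,dy .
\]
By \eqref{e:incr} and \eqref{e:h}, $\|\CL h\|_q\lesssim L\tau^{-1/2}$ and $\|j\|_{q/2}\lesssim L\gamma(s)$. H\"older's inequality with $\|h\|_{q+1}\lesssim L$, followed by Young's inequality, gives
\[
\delta^3\|j\|_q\lesssim\delta^3L\gamma(s)^{1/(q+1)}\lesssim\delta^2\gamma(s)+\delta^{3+1/q}L^2 .
\]
So $\delta^3(\bar f_3+\tilde f_3)$ satisfies the bound in (2), and we put it into $\CD$. With $\tilde h=b_\tau h+\CB\dx h$, \eqref{e:div} gives
\[
G'(v)^2\CL h=-\dx\big(G'(v)^2\tilde h\big)+2G'G''(v)\,\dx v\,\tilde h .
\]
We put $-\delta G'(v)^2\tilde h$ into $J$ and the remaining terms into $g$. This gives (3); in case (a) we use $\|\eta(0)\|_6\lesssim A^{1/6}$.

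\subsubsection{The term of order four}

Let $\bar v=(P_{2\tau}U_{t-2\tau})(x)$, and let $f_4^0$ be $f_4$ with the function $v$ replaced by the constant $\bar v$. The difference between $v$ and the heat flow of $U_{t-2\tau}$ is an integral of $f$ over a time interval of length $\tau$. Arguing as for \eqref{e:incr}, we get $\|v(z')-\bar v\|_q\lesssim\tau^C(\delta+\gamma(t-2\tau))$ at all points that occur in $f_4(z)$. All the coefficient functions in $f_4$ are bounded and Lipschitz, so
\[
\big\|\delta^4(f_4-f_4^0)\one_{E_z^c}\big\|_q\lesssim\tau^C\delta^{18/5}\big(\delta+\gamma(t-2\tau)\big)\lesssim\delta^{9/2}+\delta^3\bar\gamma(t).
\]
This term goes into $\CD$, as part of $g$. Next put
\[
X=K\eta,\quad Y_1=\eta X-C^{(1)},\quad Y_2=\eta KY_1-C^{(1)}X-C^{(2)},\quad Y_3=\eta X^2-2C^{(1)}X-C^{(3)}.
\]
With coefficients evaluated at $\bar v$, the definitions give $W_1=GX$, $W_2=G'GKY_1$ and $W_3=(G')^2GKY_2+\frac12G''G^2KY_3$. Hence
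\[
f_4^0=\tfrac16G'''G^3\,\Theta_1+(G')^3G\,\Theta_2+G''G'G^2\,\Theta_3,
\]
where
\begin{align*}
\Theta_1&=\eta X^3-3C^{(1)}X^2-3C^{(3)}X-c^{(1)},\\
\Theta_2&=\eta KY_2-C^{(1)}KY_1-C^{(2)}X-c^{(2)},\\
\Theta_3&=\tfrac12\eta KY_3+\eta XKY_1-C^{(1)}KY_1-\tfrac32C^{(1)}X^2-(2C^{(2)}+C^{(3)})X-\tfrac12c^{(3)}-c^{(4)}.
\end{align*}
Since $\bar v$ is $\CF_{t-2\tau+L}$-measurable, replacing each $\Theta_i$ by $\Theta_i\one_{E_z^c}-\E[\Theta_i\one_{E_z^c}]$ in $\delta^4f_4^0$ gives a centered field. Also $|\Theta_i|\lesssim\CT_4$. In view of \eqref{e:UI}, the next lemma completes the proof of Proposition~\ref{prop:decomp}.

\begin{lemma}
$\E\Theta_i(z)\to0$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Terms linear in $\eta$ have mean zero, and there are no cubic terms. Write each fourth moment as a fourth cumulant plus three pairings. By Lemma~\ref{lem:noise}(3) and dominated convergence, the fourth cumulant terms converge to the corresponding integrals in \eqref{e:constants}. In the other terms we replace $\fC_2^\eta$ by $R$ and remove the spatial cutoff from $K$, at a cost $O(\tau^C\delta^3)$. Below, $\approx$ means equality up to $o(1)$ after the fourth cumulant terms are dropped. All integrals are over times after $s$.

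With these replacements, let $V(z_1,z_2)$ be the covariance of $X$, so that $|V|\lesssim\tau^{1/2}$. The covariance of $X(z_1)$ and $\eta(z_2)$ becomes
\[
S_s(z_1,z_2)=\int_{t'>s}P(z_1-z')R(z'-z_2)\,dz' .
\]
This function is bounded and decays rapidly in $(t_2-t_1)_+$. The difference $S_s(z_1,z_2)-S(z_1-z_2)$ decays rapidly in $t_2-s$. Since $S(0)=C^{(1)}$, the mean $\nu(t_1)$ of $KY_1(z_1)$ is bounded, and it is constant on $[t-\tau/2,t]$ up to a negligible error.

For $\Theta_1$, we have $\E[\eta X^3-3C^{(1)}X^2]\approx3(S_s(z,z)-C^{(1)})V(z,z)\approx0$.

For $\Theta_2$, we have
\begin{align*}
\E[\eta KY_2]\approx{}&\int Q(z-z_1)\nu(t_1)\,dz_1-C^{(1)}\int P(z-z_1)S_s(z_1,z)\,dz_1\\
&+\iint P(z-z_1)P(z_1-z_2)\big\{R(z-z_2)S_s(z_2,z_1)+R(z_1-z_2)S_s(z_2,z)\big\}\,dz_1\,dz_2 .
\end{align*}
The first term cancels $C^{(1)}\E KY_1=C^{(1)}\nu(t)$. The others converge to the last integral in $c^{(2)}$.

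For $\Theta_3$, we have
\begin{align*}
\tfrac12\E[\eta KY_3]&\approx\tfrac12\int Q(z-z_1)V(z_1,z_1)\,dz_1+\int P(z-z_1)S_s(z_1,z)\big(S_s(z_1,z_1)-C^{(1)}\big)\,dz_1,\\
\E[\eta XKY_1]&\approx C^{(1)}\nu(t)+\int Q(z-z_1)V(z,z_1)\,dz_1+\int P(y)S(y)S(-y)\,dy .
\end{align*}
The second integral in the first line is negligible, since $t_1$ cannot be close to both $s$ and $t$. The term $C^{(1)}\nu(t)$ cancels as before. The terms containing $V$, together with $-\frac32C^{(1)}V(z,z)$, add up to
\[
\int_\square Q(y)\Big\{V(z-y,z-y)-V(z,z)-\tfrac12\Gamma_\tau(y)\Big\}\,dy+o(1),
\]
where $\Gamma_\tau$ is $\Gamma$ with both integrations restricted to times at most $\tau$. Since $\|P-P(\cdot-y)\|_{L^2(\R^2)}^2\lesssim\|y\|$, we have $\Gamma_\tau\to\Gamma$ and $|\Gamma_\tau(y)|\lesssim\|y\|$. Finally, $|R|*P\lesssim\tau^{-1/2}$ at times at least $\tau/2$, so $|V(z-y,z-y)-V(z,z)|\lesssim y_0\tau^{-1/2}$. The integral therefore converges to $-\frac12\int Q\Gamma$.
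\end{proof}

\subsection{Moment bounds}

Put $f^{\rm in}=f\one_{t<2\tau}$, and extend the terms on the right of \eqref{e:decomp} by zero for $t<2\tau$. We estimate $e$ by
\begin{equation}\label{e:ebound}
\Big|\int ke\Big|\le\|k\|_{L^1}\E\CE+\int|k|\,(\CE-\E\CE).
\end{equation}

\begin{proposition}\label{prop:grad}
For $t\le T\delta^{-4}$ we have $\gamma(t)\lesssim(t+\tau)^{-1/2}+\delta\tau^{-1/4}$.
\end{proposition}

\begin{proof}
By Duhamel's formula, $\dx P_{\tau/2}U_t(x)=\dx P_{t+\tau/2}U_0(x)+\int kf$, where $k(t',x')$ is the periodization of $\dx P(t-t'+\tau/2,x-x')\one_{0\le t'\le t}$. This kernel satisfies
\[
\|k(t',\cdot)\|_{L^1}\lesssim(t-t'+\tau)^{-1/2},\quad\|k\|_{L^1}\lesssim\delta^{-2},\quad\|k\|_{L^2}\lesssim\tau^{-1/4},\quad\|k\|_{L^4}\lesssim\tau^{-5/8}.
\]
We bound each contribution in $L^q(\Omega)$.
\begin{itemize}
\item The initial condition and $f^{\rm in}$ contribute $O((1+\delta\tau)(t+\tau)^{-1/2})$.
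\item By Lemma~\ref{lem:leading}, $\delta G(v)\eta$ contributes $O(\delta\tau^{-1/4}+\delta L^2\tau^{-5/8})=O(\delta\tau^{-1/4})$.
\item By Lemma~\ref{lem:centered}, \eqref{e:Y} and \eqref{e:ebound}, the terms $Z$, $e$ and $\delta^4H(U)$ contribute $O(\tau^C\delta^{5/4})$.
\item By Proposition~\ref{prop:decomp}(2), $\CD$ contributes at most a constant times
\[
\delta L\tau^{-1/2}+\delta^2\int_{2\tau}^{t\vee2\tau}(t-t'+\tau)^{-1/2}\bar\gamma(t')\,dt' .
\]
\end{itemize}
Hence
\[
\gamma(t)\lesssim(t+\tau)^{-1/2}+\delta\tau^{-1/4}+\delta^2\int_0^t(t-t')^{-1/2}\gamma(t')\,dt' .
\]
For $t\le T\delta^{-4}$, the resolvent of the kernel $C\delta^2t^{-1/2}$ is $O(\delta^2t^{-1/2})$; this is the singular Gronwall lemma \cite[Lemma~7.1.1]{Henry}, rescaled. The claim follows.
\end{proof}

For a microscopic field $\phi$, write $\check\phi(t,x)=\phi(\eps^{-2}t,\eps^{-1}x)$. Then $u_\eps=\check U=Pu_0+P*(\delta^{-4}\check f)$. Let $\mathbb D=[0,T]\times S^1$. Proposition~\ref{prop:grad} gives
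\[
\delta^{-1}\bar\gamma(\eps^{-2}t)\lesssim\eps^{1/2}(t+\eps^2\tau)^{-1/2}+\tau^{-1/4},
\]
and the right side is $O(\tau^{-1/4})$ in $L^4([0,T])$. Since $L\tau^{-1/4}=L^{-1}$, Proposition~\ref{prop:decomp}(3) implies
\begin{equation}\label{e:small}
\delta^{-4}\check g\to0\ \text{ in }L^{q/2}(\Omega\times\mathbb D),\qquad\check J\to0\ \text{ in }L^2(\Omega\times\mathbb D).
\end{equation}

\subsection{Convergence of the adapted solutions}

We now prove Proposition~\ref{prop:reduced}. The first two steps apply in both cases.

\subsubsection{Tightness in $L^2$}

For $n\in L^2(\mathbb D)$, let $\CS(n)$ be the solution $w$ of
\[
w=n+P*H(w)-b\,\dx P*\Phi(w).
\]
The kernels $e^{-\beta t}P$ and $e^{-\beta t}\dx P$ have small $L^1$ norm for large $\beta$. So $\CS$ is well defined, Lipschitz on $L^2(\mathbb D)$ and non-anticipating. Put $M_\eps=P*(\delta^{-3}G(\check v)\check\eta)$. We claim that
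\begin{equation}\label{e:S}
u_\eps=\CS(Pu_0+M_\eps+n_\eps),\qquad n_\eps\to0\ \text{ in probability in }L^2(\mathbb D).
\end{equation}

The operators $P*$ from $L^1(\mathbb D)$ to $L^2(\mathbb D)$, and $\dx P*$ on $L^2(\mathbb D)$, are bounded. This disposes of $e$, $g$ and $J$, by Proposition~\ref{prop:decomp}(1) and \eqref{e:small}. The microscopic heat kernel has $L^2(\Lambda)$ norm $O(\delta^{-1})$, so Lemma~\ref{lem:centered} gives $\|P*Z(z)\|_2\lesssim\tau^C\delta^{1/4}$. Also $\|P*f^{\rm in}(z)\|_2\lesssim\delta\tau$. Finally $\|U(z)-v(z)\|_2\lesssim\delta\tau$ for $t\ge2\tau$, and $\|U(z)\|_2\lesssim1$ for $t\le2\tau$. We may therefore replace $\Phi(\check v)$ by $\Phi(u_\eps)$ and restore the initial time layer in the two drift terms. This proves \eqref{e:S}.

Lemma~\ref{lem:leading} gives $\|M_\eps(z)-M_\eps(z')\|_2\lesssim\|z-z'\|^{1/2}$, and $M_\eps$ vanishes at $t=0$. Thus $M_\eps$ is bounded in $L^2(\Omega;W^{1/8,2}(\mathbb D))$. It follows that $M_\eps$ and $u_\eps$ are tight in $L^2(\mathbb D)$.

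\subsubsection{Identification of the limit}

For $\psi\in\{1,G\}$ and $\varphi$ in the real Fourier basis of $L^2(S^1)$, put
\[
N_\eps^{\psi,\varphi}(t)=\delta^{-3}\int_0^t\int_{S^1}\one_{t'\ge2\tau\eps^2}\,\varphi\,\psi(\check v)\,\check\eta\,dx\,dt' .
\]
Consider an increment over a time interval of length $\lambda$. By Lemma~\ref{lem:leading}, its $L^4(\Omega)$ norm is $O(\lambda^{1/2}+\delta\lambda^{1/4})$, and trivially it is $O(\delta^{-3}\lambda)$. Using the first bound for $\lambda\ge\delta^5$ and the second otherwise, we get $O(\lambda^{2/5})$. These processes are therefore tight in $\CC([0,T])$, with bounded fourth moments. Pass to a subsequence along which they converge jointly with $M_\eps$ and $u_\eps$, to limits $N^{\psi,\varphi}$, $M$ and $u=\CS(Pu_0+M)$.

If $\varphi''=-\lambda_\varphi\varphi$, then
\[
\langle M(t),\varphi\rangle=N^{G,\varphi}(t)-\lambda_\varphi\int_0^te^{-\lambda_\varphi(t-t')}N^{G,\varphi}(t')\,dt',
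\]
since the same holds for $\eps>0$. So $M$ and $u$ are adapted to the filtration generated by the $N^{\psi,\varphi}$.

Let $0\le t_0<t_1<t_2\le T$, and write $\Delta$ for increments over $[t_1,t_2]$. Let $\Upsilon_\eps$ be a fixed bounded continuous function of finitely many of the $N_\eps^{\psi,\varphi}$, restricted to $[0,t_0]$. By \eqref{e:decouple}, $\E[\Upsilon_\eps\Delta N_\eps^{\psi,\varphi}]\to0$.

Write the product of two increments as a double integral over microscopic points $z,z'$. If $|t-t'|>\tau/2$, the later factor $\eta$ decouples from everything else, and the expectation is negligible. Otherwise $\eta(z)\eta(z')$ decouples from the other factors. Hence, up to a negligible error,
\[
\E\big[\Upsilon_\eps\Delta N_\eps^{\psi,\varphi}\Delta N_\eps^{\psi',\varphi'}\big]=\delta^6\iint_{|t-t'|\le\tau/2}\varphi(\eps x)\varphi'(\eps x')\,\E\big[\Upsilon_\eps\psi(v(z))\psi'(v(z'))\big]\fC_2^\eta(z,z')\,dz\,dz',
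\]
where primes here merely label a second pair $(\psi',\varphi')$. For fixed $z-z'$, the corresponding macroscopic translation tends to zero. Translations are equicontinuous on compact subsets of $L^2$, and $\check v-u_\eps\to0$. By dominated convergence and $\int R=1$, the right side converges to
\[
\E\Big[\Upsilon\int_{t_1}^{t_2}\int_{S^1}\varphi\varphi'\,\psi(u)\psi'(u)\Big].
\]

Letting $t_1\downarrow t_0$, we see that the $N^{\psi,\varphi}$ are continuous martingales with brackets $\iint\varphi\varphi'\psi(u)\psi'(u)$. By L\'evy's theorem, the $N^{1,\varphi}$ are the Fourier coefficients of a cylindrical Wiener process, whose time derivative we call $\xi$. The martingale $N^{G,\varphi}-\iint\varphi\,G(u)\,\xi$ has zero bracket, so it vanishes. Therefore
\[
u=\CS\big(Pu_0+P*(G(u)\xi)\big).
\]
The right side is a contraction on adapted elements of $L^2(\Omega\times\mathbb D)$, with weight $e^{-\beta t}$ and $\beta$ large. So $u$ is the solution of \eqref{e:limit}, and its law is determined. This proves convergence in $L^2(\mathbb D)$, and hence case (b).

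\subsubsection{Tightness in H\"older norms}

In case (a) it remains to prove tightness in $\CC^{\alpha/2,\alpha}$. Let $\chi$ be smooth with values in $[0,1]$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. In microscopic variables put $P^>=\chi(t/\ell^2)P$ and $P^<=P-P^>$. Then $U-PU_0=I_1+I_2+I_3$, where
\[
I_1=P^<*f+P^>*f^{\rm in},\qquad I_2=P^>*(\delta G(v)\eta+Z+e),\qquad I_3=P^>*(\CD+\delta^4H(U)).
\]

\emph{The term $I_1$.} Each of its two parts involves $f$ only on a time interval of length at most $\ell^2$. Since $|f|\lesssim\delta(1+|\eta|)$, Lemma~\ref{lem:noise}(5) gives $\sup|I_1|=o_\Prob(\delta A)$. For $d=\|y\|\le1$ and $y_0\ge0$, both kernels satisfy
\[
\|P^{\gtrless}(t+y_0,\cdot+y_1)-P^{\gtrless}(t,\cdot)\|_{L^1}\lesssim\min(1,d|t|^{-1/2}).
\]
Use Lemma~\ref{lem:noise}(2) for $|t|\le1$ and Lemma~\ref{lem:noise}(5) for $t>1$. This bounds all increments of $I_1$ at distance $d\le1$ by $d\cdot o_\Prob(\delta A)$. As $\delta A=\eps^\alpha$, we conclude that $\check I_1\to0$ in probability in $\CC^{\alpha/2,\alpha}$.

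\emph{The term $I_2$.} Choose $\beta\in(\alpha,\frac12)$ with $\eps^{\alpha-\beta}\le\ell^{1/4}$, and $m>\max(4,3/(\beta-\alpha))$. Let $k$ be the periodization of $P^>(z-\cdot)-P^>(z'-\cdot)$, and let $d=\|z-z'\|$. The usual heat kernel bounds give
\[
\|k\|_{L^2}\lesssim d^{1/2},\qquad\|k\|_{L^\infty}\lesssim\ell^{-1}\min(1,d).
\]
Hence $\|k\|_{L^1}\lesssim\delta^{-3}d^{1/2}$ and, by interpolation, $\|k\|_{L^m}\lesssim\ell^{-1/2}d^\beta$. Lemmas~\ref{lem:leading} and~\ref{lem:centered}, with \eqref{e:Y} and \eqref{e:ebound}, yield
\[
\|I_2(z)-I_2(z')\|_m\lesssim\delta d^{1/2}+\tau^C\,\delta A\,\ell^{-1/2}d^\beta\lesssim(\eps d)^\beta .
\]
By Kolmogorov's criterion, $\check I_2$ is bounded in probability in a H\"older space of exponent larger than $\alpha$.

\emph{The term $I_3$.} In macroscopic variables the truncated kernel satisfies $|\partial_t^i\dx^jP^>(z)|\lesssim\|z\|^{-1-2i-j}$, uniformly in $\eps$. Its increments at distance $\lambda$ are thus $O(\lambda^{1/2})$ in $L^2$, and those of $\dx P^>$ are $O(\lambda^{1/2})$ in $L^{6/5}$. By \eqref{e:small}, $\delta^{-4}\check g+H(u_\eps)$ is bounded in probability in $L^2(\mathbb D)$. By Proposition~\ref{prop:decomp}(3), and because $\Phi$ is bounded, $\check J-b\Phi(\check v)$ is bounded in probability in $L^6(\mathbb D)$. H\"older's inequality shows that $\check I_3$ is bounded in probability in $\CC^{1/4,1/2}$.

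Thus $u_\eps-Pu_0$ is tight in the closure of the smooth functions in $\CC^{\alpha/2,\alpha}$. This completes the proof of Proposition~\ref{prop:reduced}.\qed

\subsection{Proof of the main theorem}\label{sec:proofmain}

Let $U^\zeta$ be the microscopic solution driven by $\zeta^{(\eps)}$. It need not be adapted to $\CF_{t+L}$, so we compare it with solutions of \eqref{e:reduced}. In Steps 1 and 2 we keep the standing assumptions on $G$ and $H$.

\emph{Step 1: case (b), and case (a) with $\alpha=0$.} Let $U^\pm$ solve \eqref{e:reduced} with $\rho=\pm\delta^5$. By the comparison principle $U^-\le U^+$. By Lemma~\ref{lem:noise}(2), $U^-\le U^\zeta\le U^+$ on $\Lambda$ with probability tending to one. The ordered random variables $\int_{\mathbb D}\check U^-\le\int_{\mathbb D}\check U^+$ converge in law to the same limit, so their difference tends to zero in probability. Thus $\check U^+-\check U^-\to0$ in $L^1(\mathbb D)$. This difference is tight in $L^2(\mathbb D)$ in case (b) and in $\CC(\mathbb D)$ in case (a), so it tends to zero in probability in that space. The claim follows from Proposition~\ref{prop:reduced}.

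\emph{Step 2: case (a) with $\alpha>0$.} For each integer $n\ge0$, let $U^{(n)}$ be the solution up to time $n+1$ in which the noise at time $t$ is $\zeta^{(\eps)}_{r}(t,\cdot)$, with $r=\lceil L/4+(n-t)_+\rceil$. It is $\CF_{n+L/4+2}$-measurable.

With probability tending to one, $\sup_\Lambda|\zeta^{(\eps)}-\zeta_r^{(\eps)}|\le e^{-cr/2}$ for all $r\ge L/4$. Moreover $\delta\sup_\Lambda|\zeta^{(\eps)}|=o_\Prob(1)$, so we may also assume that the nonlinearity $F(\cdot,\zeta^{(\eps)})+\delta^4H$ has Lipschitz constant at most $c/4$. On this event, Gronwall's lemma gives, for $t\le\min(n+1,T\delta^{-4})$,
\[
\sup_x|U^\zeta-U^{(n)}|(t,x)\lesssim\int_0^te^{c(t-t')/4}e^{-c(L/4+(n-t')_+)/2}\,dt'\lesssim e^{-cL/8}.
\]
Put $\tilde U=\sum_n(1-|t-n|)_+U^{(n)}$ and
\[
\rho_0=(\partial_t-\dx^2)\tilde U-F(\tilde U,\eta)-\delta^4H(\tilde U).
\]
Then $\rho_0(t,x)$ is $\CF_{t+L}$-measurable. The weights defining $\tilde U$ sum to one, so on the above event both $\tilde U-U^\zeta$ and $(\partial_t-\dx^2)(\tilde U-U^\zeta)$ are uniformly negligible. By Lemma~\ref{lem:noise}(2), $|\rho_0|\le\delta^5$ on $\Lambda$ with probability tending to one. In that case $\tilde U$ coincides with the solution of \eqref{e:reduced} with $\rho=\Pi_{\delta^5}\rho_0$. The rescaling of $\tilde U-U^\zeta$ is negligible in $\CC^{\alpha/2,\alpha}$ by Duhamel's formula. The claim again follows from Proposition~\ref{prop:reduced}.

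\emph{Step 3: general coefficients in case (a).} Replace $G$ and $H$ by compactly supported functions that agree with them on $[-n-1,n+1]$. The solutions of \eqref{e:approx} and of \eqref{e:limit} are unchanged until they leave $[-n,n]$. By Steps 1 and 2, the upper limit as $\eps\to0$ of the probability that $u_\eps$ leaves this interval is at most $\Prob(\sup_{\mathbb D}|u|\ge n)$. This tends to zero as $n\to\infty$, which proves Theorem~\ref{thm:main}.\qed

\subsection{Optimality of the moment conditions}

We prove Theorem~\ref{thm:sharp}, with $p=p_\alpha$ and $A=\delta^{-6/p}$.

Suppose that the conclusion of Theorem~\ref{thm:main}(a) holds. Since $G(u_0)\not\equiv0$, there are an open rectangle $O\subset\mathbb D$, a sign, and constants $g_0,C>0$ with the following property. For small $\eps$, with probability at least $0.9$, we have $|u_\eps|\le C$ on $\mathbb D$ and $\pm G(u_\eps)\ge g_0$ on $O$. Fix a rectangle $O'$ with closure in $O$, and let $O'_\eps\subset\Lambda$ be its microscopic image.

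The limit $u-Pu_0$ is H\"older continuous of every exponent below $\frac12$. Convergence in law therefore implies that the increments of $u_\eps-Pu_0$ at any scale $\lambda_\eps\to0$ are uniformly $o_\Prob(\lambda_\eps^\alpha)$. Apply this to $U^\zeta_t-P_nU^\zeta_{t-n}$, for deterministic $1\le n\lesssim\log(1/\delta)$. The counterterms contribute $O_\Prob(\delta^2n)$, so Duhamel's formula gives
\begin{equation}\label{e:necessary}
\sup_{z\in\Lambda,\ t\ge n}\Big|\delta\int_{t-n}^tP_{t-t'}\big(G(U^\zeta)\zeta^{(\eps)}\big)(t',\cdot)(x)\,dt'\Big|=o_\Prob(\eps^\alpha n^{\alpha/2}).
\end{equation}

\emph{Proof of (i).} The noise has independent sources, and we may take $\zeta_r^{(\eps)}=\zeta^{(\eps)}$ for large $r$ and $\zeta_r^{(\eps)}=0$ otherwise. We have $(\zeta^{(\eps)})^*\lesssim1+\sum_{i\le N}|a_i|$ for a Poisson variable $N$. Also
\[
\Prob\Big(\sum_{i\le N}|a_i|>\lambda\Big)\le\sum_{n\ge1}\Prob(N=n)\,n\,\Prob(|a_1|>\lambda/n).
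\]
So the tail condition implies weak order $p$, and Theorem~\ref{thm:main}(a) applies.

Conversely, suppose that $\lambda_j^p\Prob(|a_1|>\lambda_j)\ge c_0>0$ along a sequence $\lambda_j\to\infty$. Choose $\eps_j$ so that $\lambda_j=c_1A$, where $|O'|c_0c_1^{-p}=10$. With probability at least $0.99$, $O'_\eps$ contains a Poisson point whose mark exceeds $\lambda_j$ in absolute value. Let $z_*$ be the earliest such point. Given $z_*$ and its mark, the other points are dominated by a Poisson process with the original intensity. Fix $n$ with $\operatorname{supp}\phi\subset B(0,n/2-1)$, and evaluate the expression in \eqref{e:necessary} at $z_*+(n/2,0)$. With probability at least $0.8$, it is at least
\[
g_0\,\delta\lambda_j\,(P*\phi)(n/2,0)-O_\Prob(\delta).
\]
Since $\delta\lambda_j=c_1\eps^\alpha$, this contradicts \eqref{e:necessary}.

\emph{Proof of (ii).} Let $\phi\ge0$ be continuous, supported in $B(0,1)$, and at least one on $B(0,\frac12)$. For $n\ge1$, take independent Poisson processes $(z_{n,i})_i$ of intensity $e^{-n}$, and put $a_n=e^{n/p}n^{-3/4}$. Let $\zeta$ be the centered and normalized version of
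\[
\sum_{n,i}a_n\,\phi\big((z-z_{n,i})/n\big).
\]
On $\mathbb M_\eps$, use the same normalizing factor and keep only $n\le\eps^{-1/2}$. The coupling error is then negligible. Let $\CG(B)$ be generated by the values of the field in $B$.

The variable $\zeta^*$ is dominated, up to constants, by a compound Poisson variable whose $p$-th moment is finite, because $\sum_nn^2e^{-n}(1+a_n^p)<\infty$ for $p\ge6$. If $B,B'$ are at distance $d$, the bumps with $n<d/2$ contribute independently to the two sets. The probability that a larger bump meets $B\cup B'$ is $O(D^2e^{-d/4})$. So the noise has order $p$ and is exponentially mixing.

Let $n$ be the largest integer with $e^n\le|O'|\delta^{-6}/10$. Then $a_n\gtrsim An^{-3/4}$, and with probability at least $0.99$ a bump of size $n$ has its center $z_*$ in $O'_\eps$. Evaluate the expression in \eqref{e:necessary} at $z_*$. All bumps are nonnegative, and the region outside the microscopic image of $O$ contributes a negligible amount in probability. So with probability at least $0.8$ the expression is at least
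\[
c\,\delta a_nn-C\delta n\gtrsim\eps^\alpha n^{1/4}.
\]
As $\alpha<\frac12$, this contradicts \eqref{e:necessary}.\qed

\appendix
\section{Cumulants and large values of the noise}\label{sec:app}

We prove Lemma~\ref{lem:noise}, dropping the superscript from $\zeta_r^{(\eps)}$. In case (a) the noise has order $5$, so (1) is immediate.

\emph{Proof of (2).} Cover $\Lambda$ by $O(\delta^{-6})$ unit balls. In every case $\sup_\eps\lambda^p\Prob((\zeta^{(\eps)})^*>\lambda)\to0$, which gives $\sup_\Lambda|\zeta^{(\eps)}|=o_\Prob(A)$. By \eqref{e:order}, $\sup_\Lambda|\zeta^{(\eps)}-\zeta_L|$ is negligible in probability. For $1\le m\le2$, the tail bound gives
\begin{equation}\label{e:trunc}
\|\zeta_L(0)-\Pi_A\zeta_L(0)\|_m\lesssim A^{1-p/m}\le\delta^{6/m-3/2}.
\end{equation}
With $m=1$, this shows that the centering constant in $\eta$ is $O(\delta^{9/2})$, and (2) follows.

\emph{Proof of (3).} By \eqref{e:trunc} and the coupling, for $|z|\le\delta^{-1}$ we have $\|\eta(z)-\zeta(z)\|_{4/3}\lesssim\delta^3$ and $\|\eta(z)-\zeta(z)\|_2\lesssim\delta^{3/2}$. Fatou's lemma gives $\zeta(z)\in L^4$. H\"older's inequality now yields the bounds on $\fC_2^\eta-\fC_2$ and $\fC_3^\eta-\fC_3$. The variables $\eta(z)^4$ are uniformly integrable, so $\|\eta(z)-\zeta(z)\|_4\to0$ and $\fC_4^\eta\to\fC_4$.

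A set of at most four points with diameter $D\ge12$ splits into two groups at distance at least $D/3$. Put
\[
r=\min(L,\lfloor D/12\rfloor),\qquad\eta_r=\Pi_A\zeta_r-\E\,\Pi_A\zeta_L(0).
\]
Then $\|\eta(z)-\eta_r(z)\|_4\lesssim D^{-N}$ for every $N$. The values of $\eta_r$ on the two groups are measurable with respect to sets at distance at least $D/6$. Consider the covariance between products of such values from the two groups, with at most four factors in all. It vanishes if the sources are independent. Otherwise the order exceeds $4$, and the covariance is $O(D^{-N})$ by Davydov's inequality \cite[Ch.~1]{Rio}, which bounds it by a positive power of the mixing coefficient. A joint cumulant is a polynomial in the moments that vanishes when these factorize between the groups. This proves the decay of $\fC_n^\eta$, and that of $\fC_n$ follows by taking limits.

\emph{Proof of (4).} If the order exceeds $4$, use H\"older's inequality. Otherwise the sources are independent. By uniform integrability, the left side is $o(1)$ uniformly in the points and in $E$. For $D\ge12$, replace $\eta$ by $\eta_r$ as above, at a cost $O(D^{-N})$. The product then consists of two independent groups with at most three factors each, so it is bounded in $L^{4/3}$. Its expectation on $E$ is therefore $O(\delta^{1/20})$. Taking the smaller of the two bounds proves (4).

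\emph{Proof of (5).} If the order is $p'>p$, the quantity in question is $O_\Prob(\ell^2\delta^{-6/p'})$. This is $o_\Prob(A)$ for small $\kappa$.

Suppose now that the sources are independent and the weak order is $p$. Fix $r_0$ and write
\[
\zeta_L=\zeta_{r_0}+\sum_{r_0\le r<L}(\zeta_{r+1}-\zeta_r).
\]
Let $\phi$ be one of these summands, with index $r_0$ or $r$, which we call $r$ in either case. It exceeds $A^{3/4}$ in absolute value on a given unit ball with probability $O(\delta^{9/2})$. These events are independent for balls at distance at least $2r+5$. The probability that they occur for two such balls whose times differ by at most $2\ell^2$ is
\[
O(\delta^{-6}\cdot\ell^2\delta^{-2}\cdot\delta^9)=O(\delta\ell^2).
\]
Since $L\delta\ell^2\to0$, we may exclude this for all summands at once. Then, in each interval $I$, the times at which $\sup_x|\phi|>A^{3/4}$ lie in a subinterval of length $O(r)$.

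Next, \eqref{e:order} in weak form gives $\Prob(\sup_\Lambda|\zeta^{(\eps)}-\zeta_r|>Ar^{-3})\lesssim r^{-p}$. So, outside an event of probability $O(r_0^{1-p})+o(1)$,
\[
\sup_I\int_I\sup_x|\eta|\,dt\lesssim L\ell^2A^{3/4}+r_0\sup_\Lambda|\zeta^{(\eps)}|+A\sum_{r\ge r_0}r^{-2}.
\]
Divide by $A$, let $\eps\to0$ using (2), and then let $r_0\to\infty$.\qed

\end{document}
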